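\documentclass[reqno,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\re}{Re}

\title[The Bronstein--Davalo representations are Anosov]{A short proof that the Bronstein--Davalo representations are Anosov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

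\begin{abstract}
Bronstein and Davalo proved that a slice of cyclic Higgs bundles in the Barbot component of the $\SL(3,\R)$-character variety consists of Borel Anosov representations. We give a short proof of their theorem, with an explicit singular value gap. It uses no geodesic flow and no nested cones. A maximum principle bounds the growth of all flat sections from above, a winding number provides one flat section that grows at more than half this rate, and in dimension three the determinant turns these two facts into a gap.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Throughout, $\Gamma_g$ denotes the fundamental group of a closed oriented surface $S_g$ of genus $g\geq 2$. A Fuchsian representation $j:\Gamma_g\to\SL(2,\R)$ gives two Anosov representations into $\SL(3,\R)$. Its symmetric square lies in the Hitchin component \cite{Hit92}, all of whose points are Anosov \cite{Lab06}. The sum $j\oplus 1$, studied by Barbot \cite{Bar10}, lies in a component that also contains non-discrete representations, so one may ask how far it can be deformed while staying Anosov.

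\medskip

Bronstein and Davalo \cite{BD25} found an unbounded family of such deformations. Fix a Riemann surface structure $X$ on $S_g$ and a square root $\calK^{1/2}$ of its canonical bundle. To a section $t\in H^0(\calK^{3/2})$ they attach the $\SL(3,\R)$-Higgs bundle
\begin{equation}\label{eq:slice}
\calE=\calK^{1/2}\oplus\calO\oplus\calK^{-1/2},\qquad
\Phi=\begin{pmatrix}0&t&0\\0&0&t\\ \tau&0&0\end{pmatrix},\qquad
B=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix},
\end{equation}
where $\tau$ is the tautological section and $B$ is the orthogonal structure. We write $\rho_t:\Gamma_g\to\SL(3,\R)$ for the corresponding representation. The purpose of this paper is to reprove their main result, \cite[Theorem 1.1]{BD25}:

\begin{thm}[{Theorem \ref{thm:mainText}}]\label{thm:main}
For every $X$, every $\calK^{1/2}$ and every $t\in H^0(\calK^{3/2})$, the representation $\rho_t$ is Borel Anosov.
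\end{thm}

We know of two earlier proofs. The original one has four steps: a maximum principle for $t$; the construction of a parallel distribution of planes in the symmetric space; a proof that certain multicones of flags, built from these planes, are nested along a geodesic flow; and a criterion that converts a measure of nestedness into a spectral gap. Bronstein, Davalo and Li \cite{BDL26} recently simplified this argument by using cones in projective space, and extended it to many other Lie groups; see also Davalo--Evans \cite{DE26}. Their method follows the same four steps. Ours keeps only the first.

\medskip

The argument goes as follows. Let $V\simeq\R^3$ be the space of real flat sections over the universal cover $\Xt$. The harmonic metric gives a norm $|\cdot|_x$ on $V$ for each $x\in\Xt$, and also a distance $d$ on $\Xt$. We show that there is a constant $L<2$ such that for all $x,y\in\Xt$:
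\begin{align}
|u|_y&\leq e^{L\,d(x,y)}\,|u|_x &&\text{for every } u\in V,\label{eq:upper}\\
|u|_y&\geq e^{d(x,y)}\,|u|_x &&\text{for some non-zero } u\in V.\label{eq:lower}
\end{align}
The singular values of an element of $\SL(3,\R)$ satisfy $\sigma_1/\sigma_2=\sigma_1^2\sigma_3$. Hence these bounds give $\sigma_1/\sigma_2\geq e^{(2-L)d}$, which is the Anosov property.

\medskip

The upper bound \eqref{eq:upper} is immediate from the maximum principle. For the lower bound \eqref{eq:lower} we reverse the sign of the harmonic metric on the summand $\calO$, and evaluate the resulting quadratic form on a flat section $u$. This gives a function $f_u\leq|u|^2$ on $\Xt$. The section $t$ cancels from its derivative, and one finds $\lVert\grad f_u\rVert\geq 2f_u$, so $f_u$ grows exponentially along its gradient lines. As $u$ varies in a circle, the gradient lines issued from $x$ wind around $x$, and therefore one of them passes through $y$.

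\medskip

Several ingredients come from earlier work. The maximum principle is that of \cite[Section 4.2]{BD25}, and the null cones of our quadratic forms are the conics of \cite[Section 5.2]{BD25}. A related map to a pseudo-Riemannian symmetric space appears in \cite{BDL26}. Inequality \eqref{eq:lower} is a case of the domination theorem of \cite{BDL26}, which followed a result of Yao--Zhang for small $t$ \cite{YZ26}. It is obtained there as a companion to the Anosov property, from a second nested family made of filled hyperboloids. The idea of using a gradient inequality for a function built from a flat section is due to Filip \cite{Fil21}, and was developed by Zhang \cite{Zha24}, for representations into $\mathrm{SO}(2,3)$.

What is new here, to our knowledge, is the deduction of Theorem \ref{thm:main} from \eqref{eq:upper} and \eqref{eq:lower} alone, and the proof of \eqref{eq:lower}, which requires no estimate on $t$. The former uses that the dimension is three and the latter that the representation is real, so we do not recover the results of \cite{BDL26} for other groups. No statement from the papers just discussed is used in the proofs. We rely on the existence and uniqueness of harmonic metrics, Hopf's maximum principle and the \v{S}varc--Milnor lemma.

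\medskip

Section \ref{sec:Slice} is standard and writes the flat connection in coordinates. In Section \ref{sec:Anosov} we reduce the Anosov property to the two bounds, which are proved in Sections \ref{sec:Upper} and \ref{sec:Lower}. Section \ref{sec:Geom} is not needed for Theorem \ref{thm:main}. It shows that the same quadratic forms also give the flag structure of \cite{BD25}.

\section{The slice and its flat connections.}\label{sec:Slice}

\subsection{The harmonic metric.}

A Higgs bundle $(\calE,\Phi)$ of degree zero is \emph{stable} if all its proper non-zero $\Phi$-invariant holomorphic subbundles have negative degree. We use the following part of the non-Abelian Hodge correspondence.

\begin{thm}[{\cite{Hit87},\cite{Sim88}}]\label{thm:NAH}
Let $(\calE,\Phi)$ be a stable Higgs bundle on $X$, with $\det\calE=\calO$ and $\Phi$ traceless. There is a unique Hermitian metric $H$ of determinant one on $\calE$ whose Chern connection $\nabla$ solves Hitchin's equation $F_\nabla+[\Phi,\Phi^*]=0$. The connection $D=\nabla+\Phi+\Phi^*$ is then flat.
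\end{thm}

The metric $H$ is called \emph{harmonic}, and the representation corresponding to $(\calE,\Phi)$ is the holonomy of $D$. For a direct sum of stable bundles one takes the direct sum of their harmonic metrics. The next fact is well known for cyclic Higgs bundles \cite{Sim09}; we recall the argument.

\begin{prop}
The Higgs bundle \eqref{eq:slice} has a harmonic metric of the form $H=\Diag(h,1,h^{-1})$, where $h$ is a Hermitian metric on $\calK^{1/2}$.
\end{prop}

\begin{proof}
Suppose that $t\neq0$. For a local section $u=(u_1,u_2,u_3)$, the last coordinates of $u$, $\Phi u$, $\Phi^2u$ are $u_3$, $u_1$, $tu_2$. An invariant line subbundle therefore projects non-trivially to $\calK^{-1/2}$, and has negative degree. The $B$-orthogonal of an invariant subbundle of rank two is an invariant line subbundle of the same degree. Hence $(\calE,\Phi)$ is stable.

Let $\omega=e^{2i\pi/3}$. The automorphism $\Diag(1,\omega,\omega^2)$ conjugates $\Phi$ to $\omega^{-1}\Phi$, for which Hitchin's equation is the same. By uniqueness it preserves $H$, so $H$ is diagonal. Likewise $B$ identifies $(\calE,\Phi)$ with $(\calE^*,\Phi^T)$, so it identifies $H$ with the dual metric. This gives the stated form.

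If $t=0$, the bundle is the sum of $\calO$ and of the stable bundle $\calK^{1/2}\oplus\calK^{-1/2}$, and we argue on the latter with $\Diag(i,-i)$.
\end{proof}

\subsection{Flat sections.}

We identify $\Xt$ with the unit disk, with coordinate $z$, and pull everything back to it. In the frame $(\dd z^{1/2},1,\dd z^{-1/2})$ both $t$ and $h$ become functions, and the first diagonal entry of Hitchin's equation reads
\begin{equation}\label{eq:Hitchin}
\partial_z\partial_{\bar z}\log h=|t|^2h-h^{-2}.
\end{equation}
The Riemannian metric $h^{-2}|\dd z|^2$ and the function $\lVert t\rVert=|t|h^{3/2}$ descend to $X$. In particular this metric is complete. Lengths, gradients and the distance $d$ will always refer to it.

\medskip

From now on we write sections of $\calE$ in the unitary frame $(h^{-1/2}\dd z^{1/2},\,1,\,h^{1/2}\dd z^{-1/2})$, and we write $\langle\cdot,\cdot\rangle$ for $H$. We represent a tangent vector $v$ by the complex number $\nu=h^{-1}\dd z(v)$, whose modulus is the length of $v$. Then $D=\nabla+\Psi$, where
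\begin{equation}\label{eq:Psi}
\Psi(v)=\Phi(v)+\Phi(v)^*=\begin{pmatrix}0&\beta&\overline{\nu}\\ \overline{\beta}&0&\beta\\ \nu&\overline{\beta}&0\end{pmatrix},\qquad \beta=th^{3/2}\nu.
\end{equation}

Call a vector \emph{real} if it has the form $(a,b,\overline a)$ with $a\in\C$ and $b\in\R$. The real vectors form a subbundle, on which $B$ and $H$ agree. It is preserved by $\Psi(v)$, by \eqref{eq:Psi}, and by $\nabla$, since the unitary connections on $\calK^{1/2}$ and $\calK^{-1/2}$ are dual. The real sections $u$ over $\Xt$ that are \emph{flat}, meaning that
\begin{equation}\label{eq:flat}
\nabla_vu=-\Psi(v)u\quad\text{for all }v\in T\Xt,
\end{equation}
thus form a real vector space $V$ of dimension three. The action of the deck group on $V$ is the representation $\rho_t:\Gamma_g\to\SL(V)$. Each $x\in\Xt$ defines a Euclidean norm $|u|_x=\langle u(x),u(x)\rangle^{1/2}$ on $V$, and these norms are \emph{equivariant}:
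$$|\rho_t(\gamma)u|_{x}=|u|_{\gamma^{-1}x}.$$

\section{The Anosov property in dimension three.}\label{sec:Anosov}

Given a Euclidean norm on $V$, let $\sigma_1\geq\sigma_2\geq\sigma_3$ be the singular values of an element of $\SL(V)$. Let $|\gamma|$ be the word length on $\Gamma_g$ for a finite generating set. Like \cite{BD25}, we take as a definition the characterization of Kapovich--Leeb--Porti \cite{KLP17} and Bochi--Potrie--Sambarino \cite{BPS19}.

\begin{defn}
A representation $\rho:\Gamma_g\to\SL(V)$ is \emph{Borel Anosov} if there are constants $c,C>0$ such that every $\gamma\in\Gamma_g$ satisfies
$$\log\frac{\sigma_1(\rho(\gamma))}{\sigma_2(\rho(\gamma))}\geq c|\gamma|-C.$$
\end{defn}

The choices of norm and of generators only affect the constants. The same inequality for $\sigma_2/\sigma_3$ follows on replacing $\gamma$ by $\gamma^{-1}$.

\begin{lem}\label{lem:Criterion}
Suppose that \eqref{eq:upper} and \eqref{eq:lower} hold for all $x,y\in\Xt$, with $L<2$. Let $o\in\Xt$, and compute singular values with the norm $|\cdot|_o$. Then for all $\gamma\in\Gamma_g$:
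$$\log\frac{\sigma_1(\rho_t(\gamma))}{\sigma_2(\rho_t(\gamma))}\geq(2-L)\,d(o,\gamma o).$$
In particular $\rho_t$ is Borel Anosov.
\end{lem}

\begin{proof}
Let $r=d(o,\gamma o)=d(o,\gamma^{-1}o)$. By equivariance, \eqref{eq:lower} for $(x,y)=(o,\gamma^{-1}o)$ gives $\sigma_1\geq e^{r}$, and \eqref{eq:upper} for $(x,y)=(\gamma^{-1}o,o)$ gives $\sigma_3\geq e^{-Lr}$. As $\sigma_1\sigma_2\sigma_3=1$,
$$\frac{\sigma_1}{\sigma_2}=\sigma_1^2\sigma_3\geq e^{(2-L)r}.$$
Since $X$ is compact, the \v{S}varc--Milnor lemma provides $c,C>0$, independent of $\gamma$, with $r\geq c|\gamma|-C$.
\end{proof}

\section{The upper bound.}\label{sec:Upper}

We use Hopf's maximum principle in the following form \cite[Theorem 3.5]{GT01}: on a connected Riemannian manifold, a smooth function $\varphi$ that satisfies $\Delta\varphi\geq c\varphi$ for a constant $c\geq0$, and attains a non-negative maximum, is constant.

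\begin{prop}\label{prop:Upper}
The number $k=\max_X\lVert t\rVert$ is less than $1$, and \eqref{eq:upper} holds with $L=1+k$.
\end{prop}

\begin{proof}
For the first claim we may assume that $t\neq0$. Its zero set $Z\subset X$ is finite, and is non-empty because $\deg\calK^{3/2}>0$. On the connected surface $X\setminus Z$, the function $\varphi=\log\lVert t\rVert^2$ tends to $-\infty$ near $Z$, so it attains a maximum and is not constant. We have $\varphi=\log|t|^2+3\log h$ and $\Delta=4h^2\partial_z\partial_{\bar z}$, so \eqref{eq:Hitchin} gives
$$\Delta\varphi=12(e^\varphi-1)\geq12\varphi.$$
The maximum of $\varphi$ is therefore negative, that is, $k<1$.

Now let $v$ be a unit tangent vector. In \eqref{eq:Psi} we have $|\nu|=1$ and $|\beta|\leq k$, so the moduli of the entries in each row add up to at most $1+k$. The eigenvalues of the Hermitian matrix $\Psi(v)$ thus lie in $[-1-k,1+k]$. By \eqref{eq:flat}, for non-zero $u\in V$ the derivative of $x\mapsto\log|u|_x$ along $v$ is $-\langle\Psi(v)u,u\rangle/\langle u,u\rangle$. Hence this function is $(1+k)$-Lipschitz, which is \eqref{eq:upper}.
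\end{proof}

\section{The lower bound.}\label{sec:Lower}

\subsection{A family of quadratic forms.}

Let $J=\Diag(1,-1,1)$. This endomorphism of $\calE$ is $\nabla$-parallel because $H$ is diagonal. For $x\in\Xt$ and $u,w\in V$ we set
$$Q_x(u,w)=\langle Ju(x),w(x)\rangle,\qquad f_u(x)=Q_x(u,u).$$
If $u(x)=(a,b,\overline a)$, then $f_u(x)=2|a|^2-b^2\leq|u|_x^2$.

\begin{lem}\label{lem:Gradient}
The gradient of $f_u$ is represented by the complex number $-4\overline{a}^2$. In particular $\lVert\grad f_u\rVert=4|a|^2\geq2f_u$.
\end{lem}

\begin{proof}
By \eqref{eq:flat} and \eqref{eq:Psi}, the derivative of $x\mapsto Q_x(u,w)$ along $v$ is
\begin{equation}\label{eq:dQ}
-\big\langle(J\Psi(v)+\Psi(v)J)u,w\big\rangle,\qquad\text{where}\quad
J\Psi(v)+\Psi(v)J=2\begin{pmatrix}0&0&\overline\nu\\0&0&0\\ \nu&0&0\end{pmatrix}.
\end{equation}
Taking $w=u$, we get $\dd f_u(v)=-4\re(\nu a^2)$.
\end{proof}

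\subsection{Gradient lines.}

\begin{prop}\label{prop:Lower}
For all $x,y\in\Xt$ there is a section $u\in V$ with $|u|_x=1$ and $|u|_y\geq e^{d(x,y)}$.
\end{prop}

\begin{proof}
We may assume that $y\neq x$. Let $\Sigma\subset V$ be the circle of sections with $u(x)=(a,0,\overline a)$ and $2|a|^2=1$, oriented by the argument of $a$. These sections satisfy $f_u(x)=|u|_x^2=1$.

For $u\in\Sigma$, the unit vector field $\grad f_u/\lVert\grad f_u\rVert$ is smooth on $\{f_u>0\}$ by Lemma \ref{lem:Gradient}. Let $c_u$ be its integral curve with $c_u(0)=x$. The same lemma gives $(f_u\circ c_u)'\geq2f_u\circ c_u$, so for $s\geq 0$:
\begin{equation}\label{eq:growth}
f_u(c_u(s))\geq e^{2s}.
\end{equation}
The curve $c_u$ has unit speed for a complete metric and stays in the closed set $\{f_u\geq1\}$. It is therefore defined for all $s\geq0$, and $c_u(s)$ depends smoothly on $(u,s)$.

It suffices to find $u$ and $s$ with $c_u(s)=y$. Indeed we then have $s\geq d(x,y)$, and $|u|_y^2\geq f_u(y)\geq e^{2d(x,y)}$.

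\medskip

Consider the loops $\ell_s:\Sigma\to\Xt\subset\C$ defined by $\ell_s(u)=c_u(s)$. For $s>0$ they avoid $x$, by \eqref{eq:growth}. As $s\to0$, the quotient $(\ell_s(u)-x)/s$ converges uniformly to $c_u'(0)=-2h(x)\overline a^2$. Hence $\ell_s$ has winding number $-2$ around $x$ for every $s>0$.

The functions $f_u$, $u\in\Sigma$, are uniformly bounded on the straight segment from $x$ to $y$. By \eqref{eq:growth}, the loop $\ell_s$ avoids this segment when $s$ is large, and then it also has winding number $-2$ around $y$. The constant loop $\ell_0$ has winding number $0$ around $y$. So one of the loops $\ell_s$ passes through $y$.
\end{proof}

The main theorem follows.

\begin{thm}\label{thm:mainText}
For every $t\in H^0(\calK^{3/2})$, the representation $\rho_t$ is Borel Anosov. More precisely $k=\max_X\lVert t\rVert<1$, and for all $o\in\Xt$ and $\gamma\in\Gamma_g$ the singular values for the norm $|\cdot|_o$ satisfy
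$$\log\frac{\sigma_1(\rho_t(\gamma))}{\sigma_2(\rho_t(\gamma))}\geq(1-k)\,d(o,\gamma o).$$
\end{thm}

\begin{proof}
By Propositions \ref{prop:Upper} and \ref{prop:Lower}, Lemma \ref{lem:Criterion} applies with $L=1+k<2$.
\end{proof}

\section{The flag structure.}\label{sec:Geom}

The multicones of \cite{BD25} serve a second purpose, which is to construct a geometric structure with holonomy $\rho_t$. Such a structure can also be read off from \eqref{eq:dQ}. Let $\mathcal F\subset\mathbb P(V)\times\mathbb P(V^*)$ be the manifold of full flags. The form $Q_x$ has signature $(2,1)$, so it defines a conic in $\mathbb P(V)$. The points of this conic, each paired with its tangent line, form a \emph{conic of flags}.

\begin{prop}[{compare \cite[Theorem 1.2]{BD25}}]
The unit circle bundle of $\calK^{1/2}$ has an $(\SL(V),\mathcal F)$-structure whose holonomy is the projection to $\Gamma_g$ followed by $\rho_t$, and whose fibers develop onto conics of flags.
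\end{prop}

\begin{proof}
Let $M=\{(x,[u])\in\Xt\times\mathbb P(V)\mid Q_x(u,u)=0\}$. At a point of $M$ we can scale $u$ in a unique way so that $u(x)=(a,\sqrt2,\overline a)$, and then $|a|=1$. This identifies $M/\Gamma_g$ with the unit circle bundle of $\calK^{1/2}$. The map
$$M\to\mathcal F,\qquad(x,[u])\mapsto\big([u],[Q_x(u,\cdot)]\big)$$
is $\rho_t$-equivariant and sends fibers onto conics of flags. Both manifolds have dimension three, so it remains to see that it is an immersion.

A vector in the kernel of its differential has the form $(v,0)$, and the derivative of $Q_x(u,\cdot)$ along $v$ is a multiple of $Q_x(u,\cdot)$. By \eqref{eq:dQ}, the real vector $(\overline\nu\,\overline a,0,\nu a)$ is then a multiple of $Ju(x)=(a,-\sqrt2,\overline a)$. This forces $\nu=0$.
\end{proof}

\begin{rem}
This circle bundle is a fiberwise double cover of the unit tangent bundle. Bronstein and Davalo show in addition that the conics fiber the domain of discontinuity of $\rho_t$ in $\mathcal F$. We do not reprove that statement.
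\end{rem}

\end{document}
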